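\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Asymptotically flat wormholes without exotic matter in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which metric $f(R)$ theories with an Einstein limit have static,
asymptotically flat traversable wormholes whose matter obeys the null or the weak
energy condition everywhere. No symmetry is assumed, and the criteria are necessary
and sufficient. For $f_{RR}>0$ we also settle the dominant energy condition. Such
wormholes are never spherically symmetric. When the criterion holds, however, they
exist with every orientable topology, including $\mathbb{R}\times S^2$. The solutions
are smooth, their matter has compact spatial support, and each end is a positive-mass
Schwarzschild exterior in which gravity is attractive. The region where $df/dR<0$,
which cannot be avoided, is bounded. In particular, the Starobinsky model
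$R+\alpha R^2$ with $\alpha>0$ has such wormholes with matter obeying all four
standard energy conditions.
\end{abstract}

\maketitle

\section{Introduction}

Replacing the Einstein--Hilbert Lagrangian by a function $f(R)$ of the curvature
scalar is one of the simplest ways of modifying general relativity. It gives models
both of inflation \cite{Star80} and of the present cosmic acceleration
\cite{Star07,review}. In units $8\pi G=1$, the action
$\frac12\int d^4x\sqrt{-g}\,f(R)$ with minimally coupled matter leads to
\begin{equation}
FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu},
\qquad F=f_R\equiv df/dR .
\label{field}
\end{equation}
Throughout, $f$ is smooth and has an Einstein limit: $f(0)=0$ and $f_R(0)=1$. The
effective gravitational coupling is $1/F$, so the graviton is a ghost where $F<0$.

In general relativity a traversable wormhole needs matter that violates the null
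energy condition (NEC) \cite{MT,FSW}. Lobo and Oliveira \cite{LO} argued that the
curvature terms in Eq.~(\ref{field}) can supply this violation. They took spherical
geometries with constant redshift function and reconstructed $f$ from an equation of
state. However, the two examples for which they display the weak energy condition
(WEC) have $F<0$ all the way to infinity; see also Ref.~\cite{BSS}. Later work has
treated throats \cite{DH,MH,HLMS}, cosmologically viable Lagrangians \cite{PS} and
thin shells \cite{RAL}, again in spherical symmetry.

The strongest global results are negative. Bronnikov and Starobinsky \cite{BS}
excluded wormholes with $F>0$ everywhere and matter obeying the NEC. The wormholes
obtained by continuing through $F=0$ have their far mouth in an antigravitating
universe \cite{BS,BSS,BS25}. For nonminimally coupled scalar fields, Barcel\'o and
Visser \cite{BV} proposed to confine the antigravity to a bounded region by adding
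ordinary matter. Butcher \cite{Butcher} proved that this is impossible in static
spherical symmetry, and suggested that the obstruction persists without symmetry.

Here we show that in $f(R)$ gravity the obstruction does not persist, and we find
which Lagrangians escape it. The function $f$ is given in advance. If $f_R$ has a
negative zero, let $R_*$ be the largest one. If this zero is simple, let $I$ be the
maximal open interval with upper endpoint $R_*$ on which $f_R<0$. Consider the
following conditions:
\begin{itemize}
\item[(N)] $R_*$ exists and $f_{RR}(R_*)\neq0$;
\item[(W)] (N) holds, and $f>0$ at some point of $I$;
\item[(D)] (N) holds, and $3f>Rf_R$ at some point $R_2\in I$.
\end{itemize}
We write SEC and DEC for the strong and dominant energy conditions. All energy
conditions refer to the matter tensor $T_{\mu\nu}$ and are imposed at every point.

\medskip
\noindent\textbf{Theorem.} \emph{(a) If a static, asymptotically flat wormhole obeys
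the NEC, the WEC or the DEC, then $f$ satisfies (N), (W) or (D), respectively. Such a
wormhole is not spherically symmetric.}

\emph{(b) Let $\Sigma$ be any closed, connected, orientable three-manifold with
$n\ge2$ points removed. If (N) holds, then $\mathbb{R}\times\Sigma$ carries a smooth,
geodesically complete, static wormhole that obeys the NEC and the SEC, and whose $n$
ends are exactly Schwarzschild, with positive mass and $F=1$. If (W) holds, the WEC
can be satisfied as well. If (D) holds and $f_{RR}>0$ on $[R_2,R_*]$, all four energy
conditions can be satisfied.}
\medskip

Section~\ref{sec:geom} sets up the field equations and proves part (a).
Section~\ref{sec:sol} constructs the solutions of part (b) and applies the theorem to
particular models. Section~\ref{sec:disc} discusses the scope of the result.

\section{Static wormholes in $f(R)$ gravity}\label{sec:geom}

\subsection{Metric and field equations}

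By a static, asymptotically flat wormhole we mean a smooth metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}\,dy^idy^j,\qquad N>0,
\end{equation}
on $\mathbb{R}\times\Sigma$. Here $\Sigma$ is connected, has no boundary, and
consists of a compact set and $n\geq2$ ends, each diffeomorphic to the exterior of a
ball in $\mathbb{R}^3$. In each end, $h_{ij}-\delta_{ij}$ and $N-N_\infty$ are
$O(|y|^{-\lambda})$ for some constants $\lambda,N_\infty>0$, and each of their first
three derivatives gains one power of $|y|^{-1}$. Thus $R\to0$ and $F\to1$ at
infinity.

Let $\rho$ be the energy density seen by the static observers, and let $\bar p$ be
the mean of the three principal pressures. From now on $\Delta$, $\nabla$ and
${\rm div}$ refer to $h$. The time component and the trace of Eq.~(\ref{field}) are
\begin{align}
N\rho&=\tfrac12Nf+{\rm div}(F\nabla N-N\nabla F),\label{rho}\\
N(3\bar p-\rho)&=N(RF-2f)+3\,{\rm div}(N\nabla F).
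\end{align}
They combine to give
\begin{align}
3N(\rho+\bar p)&=NRF+{\rm div}(4F\nabla N-N\nabla F),\label{plus}\\
3N(\rho-\bar p)&=N(3f-RF)+{\rm div}(2F\nabla N-5N\nabla F).\label{minus}
\end{align}
We shall also use the abbreviation $U=(RF-f)/2$.

\subsection{Restrictions from the energy conditions}

Assume that the matter obeys the NEC. We prove part (a) in four steps.

\emph{$F$ is not everywhere positive.} This is the theorem of Ref.~\cite{BS}, and we
include the standard focusing argument. Suppose that $F>0$. For a null vector $k$,
the Ricci tensor of $\tilde g=Fg$ satisfies
\begin{equation}
\tilde R_{\mu\nu}k^\mu k^\nu=F^{-1}T_{\mu\nu}k^\mu k^\nu
+\tfrac32(k^\mu\partial_\mu\ln F)^2\ge0 .
\end{equation}
Take large coordinate spheres in two different ends. Let $d_1,d_2$ be the distances
from them in the complete metric $\gamma=h/N^2$, and join the spheres by a shortest
$\gamma$-geodesic. Near its interior points both $d_i$ are smooth. The
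$\tilde g$-expansion of the ingoing light front $t=d_i$ is a positive multiple of
\[
\theta_i=\Delta_\gamma d_i+\gamma^{jl}\,\partial_j\ln(FN^2)\,\partial_l d_i .
\]
Each $\theta_i$ is initially negative, and stays negative by the Raychaudhuri
equation. But $d_1+d_2$ attains its minimum along the geodesic, so there
$\theta_1+\theta_2=\Delta_\gamma(d_1+d_2)\ge0$. This is a contradiction.

\emph{$F$ crosses zero transversally.} Let $\Omega_+$ be a component of $\{F>0\}$
that extends to infinity. By the first step it has a boundary. Choose a boundary
point $y_0$ that is touched by a small ball contained in $\Omega_+$. By
Eq.~(\ref{plus}),
\begin{equation}
-\Delta F+3\nabla\ln N\cdot\nabla F+\left(R+4\Delta N/N\right)F\ge0 .
\end{equation}
Since $F(y_0)=0$, Hopf's boundary point lemma applies whatever the sign of the last
coefficient \cite{GT}, and it gives $\nabla F(y_0)\neq0$. As
$\nabla F=f_{RR}\nabla R$, the number $R(y_0)$ is a simple zero of $f_R$. Because
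$\Omega_+$ is connected, $R(y_0)$ is an endpoint of the maximal interval around $0$
on which $f_R>0$. Let $I'$ be the adjacent maximal interval on which $f_R<0$, and let
$\Omega$ be the component of $\{F<0\}$ adjacent to $y_0$. Then $\Omega$ has compact
closure and $R(\Omega)\subset I'$.

\emph{Integral identities.} Integrate Eqs.~(\ref{rho}), (\ref{plus}) and
(\ref{minus}) over $\Omega_c=\Omega\cap\{F<-c\}$, where $-c$ is a regular value of
$F$, and let $c\downarrow0$. The integral of ${\rm div}(F\nabla N)$ equals
$-c\int_{\Omega_c}\Delta N$ and tends to zero. The integral of ${\rm div}(N\nabla F)$
equals $\oint_{\partial\Omega_c}N|\nabla F|$. Its limit $J$ is positive, because
$\nabla F(y_0)\ne0$. Therefore
\begin{align}
\int_\Omega NRF&=3\int_\Omega N(\rho+\bar p)+J,\label{id1}\\
\int_\Omega Nf&=2\int_\Omega N\rho+2J,\label{id2}\\
\int_\Omega N(3f-RF)&=3\int_\Omega N(\rho-\bar p)+5J.\label{id3}
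\end{align}
By Eq.~(\ref{id1}), $R<0$ somewhere in $\Omega$. Since $0\notin I'$, the whole
interval $I'$ is negative. Hence $R(y_0)=R_*$ and $I'=I$, which proves (N).
Equation~(\ref{id2}) now shows that the WEC implies (W), and Eq.~(\ref{id3}) shows
that the DEC implies (D).

\emph{Spherical symmetry is excluded.} Here Butcher's argument \cite{Butcher} carries
over. With proper radial distance $l$, areal radius $r$ and tangential pressure $p_t$,
Eq.~(\ref{field}) gives
\begin{equation}
Nr^2(\rho+p_t)=NF+\frac{d}{dl}\left[Nr^2F\,\frac{d}{dl}\ln\frac Nr\right].
\label{butcher}
\end{equation}
The integral of the right-hand side across the shell $\Omega$ is $\int NF\,dl<0$,
contrary to the NEC. This completes the proof of part (a).

The term $NF$ in Eq.~(\ref{butcher}) comes from the positive curvature of the
symmetry spheres. This suggests using a negatively curved region $\Omega$ that is not
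foliated by round spheres.

\section{Construction of the solutions}\label{sec:sol}

Every smooth metric defines a conserved $T_{\mu\nu}$ through Eq.~(\ref{field}), so
the task is to satisfy the inequalities. We refer to the three assertions of part (b)
as cases N, W and D. Let $\mathcal K$ be the set of values of the density and
principal pressures allowed in the case at hand. It is defined by
\begin{equation}
\rho+p_i\ge0,\qquad \rho+\textstyle\sum_ip_i\ge0,
\end{equation}
together with $\rho\ge0$ in case W, and with $\rho\ge|p_i|$ in case D. Each
$\mathcal K$ is a convex cone. We call a stress tensor \emph{strictly admissible} if
it lies in the interior of $\mathcal K$. This property is preserved under sums,
positive multiples and small perturbations.

We start from a closed hyperbolic core, smooth its conical singularity, and then
attach spherical mouths. Throughout, $\zeta$ is a fixed smooth nonincreasing function
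equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. A prime denotes $d/dx$.

\subsection{Hyperbolic core}

Let $N=1$, and let $h$ have constant sectional curvature $-1/a^2$. Then $R$ has the
constant value $R_1=-6/a^2$, and the source is a perfect fluid with
\begin{equation}
\rho=\tfrac12f,\qquad p=\tfrac13RF-\tfrac12f .
\label{core}
\end{equation}
Thus $\rho+p=RF/3$, $\rho+3p=RF-f$ and $\rho-p=f-RF/3$. On $I$ we have $RF>0$ and $f$
is decreasing. Moreover $f(R_*)<0$, and (N) gives $f_{RR}(R_*)>0$. We can therefore
choose $R_1\in I$ so that the fluid is strictly admissible:
\begin{itemize}
\item In case N, take $R_1$ just below $R_*$, where $f<0$.
\item In case W, $f$ has a unique zero $R_0\in I$. Take $R_1$ just below $R_0$, where
$0<f<RF$.
\item In case D, $f(R_2)>0$, so $R_0$ exists and $R_2<R_0$. The ratio $RF/f$ is below
$3$ at $R_2$ and tends to $+\infty$ as $R\uparrow R_0$. Take $R_1\in[R_2,R_0)$ with
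$1<RF/f<3$.
\end{itemize}
We write $F_1=f_R(R_1)<0$.

Let $\mathcal M$ be the closed manifold in part (b). If $\mathcal M$ is hyperbolic,
the core is now complete. In general we use two results from three-manifold topology.
First, every closed orientable three-manifold contains a knot with hyperbolic
complement \cite{Myers}. Second, by Thurston's hyperbolic Dehn surgery theorem
\cite{Thurston}, for every sufficiently large integer $1/\beta$ the manifold
$\mathcal M$ then has a hyperbolic metric with cone angle $2\pi\beta$ along the knot.
For $S^3$ one may take the figure-eight knot.

\subsection{Smoothing the conical singularity}

Smoothing hyperbolic orbifolds is a known way of obtaining negative Ricci curvature
\cite{Brooks}. Here the fourth-order tensor (\ref{field}) has to be controlled. We
use a very thin cylinder of matter, whose weak field builds up the required angle
deficit over many decades of radius.

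Near the knot consider
\begin{equation}
ds^2=-N^2dt^2+\frac{dx^2}{Y}+A^2d\varphi^2+B^2dz^2,\qquad NAB=V\equiv V_0e^x,
\end{equation}
where the coefficients depend only on $x$, and $\varphi$ has period $2\pi\beta$. The
axis is at $x=-\infty$. The identification that closes up the tube is a translation
in $(z,\varphi)$, so it preserves every metric of this form. Let $n_t,n_\varphi,n_z$
be the logarithmic derivatives of $N,A,B$; their sum is $1$. Set $k=F'/F$ and
$Z=V^2Y$, and define
\begin{equation}
E(n_t,n_z)=n_t+n_z-n_t^2-n_tn_z-n_z^2,\qquad \mu=k+E(n_t,n_z).
\end{equation}
The curvature scalar and the field equations are given by
\begin{align}
Z'-2EZ&=-RV^2,\label{Zeq}\\
T^x{}_x&=FY\mu+U,\label{Txx}\\
T^i{}_i&=F\left[Y(k-n_i)'+(k-n_i)\left(Y\mu-\tfrac12R\right)\right]-\tfrac12f,
\label{Tii}
\end{align}
for $i=t,\varphi,z$, with no sum. The hyperbolic tube has
\[
n_t=k=0,\qquad Z=Z_h=1+4V^2/a^2,\qquad n_z=q_h=\tfrac12\big(1-Z_h^{-1/2}\big).
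\]
Choose $V_0$ so small that $x\le2$ is an embedded tube.

Let $c$ lie in a compact subset of $(0,\infty)$, let $L$ be large, and put
\begin{equation}
\kappa(x)=\frac{c}{2L^{3/2}}\,\zeta(x)\ln\!\left(1+e^{2(x+L)}\right).
\end{equation}
Then $\kappa=O(L^{-1/2})$ uniformly. We deform the tube by prescribing
\begin{equation}
n_t=-\kappa,\qquad n_z=q_h+q,\qquad k=-E(-\kappa,q).
\end{equation}
In case D we take $q=\kappa/2$, so that $k=\kappa/2+3\kappa^2/4$. In cases N and W we
take for $q=\kappa+O(\kappa^2)$ the small root of $E(-\kappa,q)=0$, so that $k=0$.

All functions are integrated inward from their hyperbolic values at $x=1$. In cases N
and W we have $F=F_1$, and we set $R=R_1$. In case D the function $F$ stays in
$[F_1,0)$. It defines a smooth $R\in[R_1,R_*)$ through $F=f_R(R)$, because
$f_{RR}>0$ on $[R_1,R_*]$. Finally we solve Eq.~(\ref{Zeq}) for $Z$, which ensures
that $R$ is the curvature scalar of the new metric. Nothing is changed for $x\ge1$.

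\subsubsection{Energy conditions}

Write $T=T_s+T_r$, where $T_s$ collects the terms of Eq.~(\ref{Tii}) that contain
$\kappa'$. In the order $(\rho,p_x,p_\varphi,p_z)$,
\begin{equation}
T_s=|F|Y\kappa'\,[v+O(\kappa)],\qquad
v=\begin{cases}(3/2,0,0,0)&\text{in case D},\\ (1,0,0,1)&\text{in cases N and W}.
\end{cases}
\end{equation}
In each case $v$ is strictly admissible, and $\kappa'>0$ for $x\le0$. Note also that
$q_h$, $q_h'$ and $\mu=q_h(1-q_h+\kappa-2q)$ are all $O(e^{2x})$.

On $-\ln L\le x\le1$ we have $\int\kappa\,dx=O(L^{-1/2}\ln L)$. Hence $F$, $R$ and
$Z$ differ from their hyperbolic values by amounts that tend uniformly to zero as
$L\to\infty$, and $T_r$ tends uniformly to the fluid (\ref{core}). The tensor $T_s$
lies in $\mathcal K$ for $x\le0$, and is $O(L^{-1/2})$ on $[0,1]$. So $T$ is strictly
admissible on this range when $L$ is large.

On $x\le-\ln L$ we use
\[
(ZF^2)'=2\mu ZF^2-RV^2F^2 .
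\]
It shows that $ZF^2$ changes only by $O(L^{-2})$ on this range. Since
$|F|\le|F_1|$, it follows that $Z>0$ and that $|F|Z$ has a positive lower bound
independent of $L$. Equations~(\ref{Txx}) and (\ref{Tii}) then give $T_r=O(|F|Z)$.
On the other hand,
\begin{equation}
|F|Y\kappa'=\frac{c\,|F|Z}{V_0^2L^{3/2}\,(e^{2x}+e^{-2L})}
\ge\frac{c\,L^{1/2}}{2V_0^2}\,|F|Z .
\end{equation}
Thus $T_s$ dominates for large $L$, and $T$ is again strictly admissible.

\subsubsection{Regularity of the axis}

The functions $\kappa$ and $q_h$ are smooth in $V^2$ and vanish at $V=0$. Hence $N$,
$B$, $|F|$ and $Z$ are smooth positive functions of $V^2$ up to $V=0$. If $l$ is the
distance from the axis, then $dV/dl=\sqrt Z$, so $V$ is a smooth odd function of $l$.
The metric is therefore smooth on the axis exactly when $C=\sqrt Z/(NB)$ takes the
value $1/\beta$ there. By Eq.~(\ref{Zeq}),
\begin{equation}
(\ln C)'=-(n_t^2+n_tn_z+n_z^2)-\frac{RV^2}{2Z}.
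\end{equation}
The hyperbolic tube has $C_{\rm axis}=1$, and we subtract its equation from this one.
The terms containing $q_h$ or $V^2$ contribute $o(1)$ to the integrated difference,
by dominated convergence. As $L\to\infty$, uniformly in $c$,
\begin{equation}
\ln C_{\rm axis}=\int_{-\infty}^1(\kappa^2-\kappa q+q^2)\,dx+o(1)\longrightarrow
\begin{cases}c^2/4&\text{in case D},\\ c^2/3&\text{in cases N and W}.\end{cases}
\end{equation}
For large $L$, continuity in $c$ gives a value with $C_{\rm axis}=1/\beta$.

We now have a smooth static metric on $\mathbb{R}\times\mathcal M$ with
$T\in\mathcal K$. Outside the tube it is still the hyperbolic solution (\ref{core}).

\subsection{The mouths}

It remains to replace $n$ disjoint small hyperbolic balls by Schwarzschild ends. This
can be done in spherical symmetry. Put $\tau=\tanh x$ and $S=1-\tau^2$. For a
function $\nu(x)$ and a length $\epsilon$, take
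\begin{equation}
ds^2=-N^2dt^2+r^2\left(\frac{dx^2}{W}+d\theta^2+\sin^2\theta\,d\phi^2\right),\qquad
N=\exp\left(2\int_0^x\nu\right),\qquad r=\frac{\epsilon\cosh^2x}{\sqrt N}.
\label{mouth}
\end{equation}
The exterior will lie at $x>0$ and the core at $x<0$. Write $m=r'/r=2\tau-\nu$ and
$Q=4+3\nu^2$. The curvature scalar obeys
\begin{equation}
2\tau W'+QW=1-\tfrac12r^2R,
\label{Weq}
\end{equation}
and the field equations read
\begin{align}
r^2(\rho+U)&=F\left[1-W(m^2+2m')-mW'\right]-W(F''+mF')-\tfrac12W'F',\label{m1}\\
r^2(p_r-U)&=F\left[Wm(m+4\nu)-1\right]+4\tau WF',\label{m2}\\
r^2(p_t-U)&=F\left[W(m'+2\nu'+4\nu^2)+\tfrac12(m+2\nu)W'\right]
+W(F''+2\nu F')+\tfrac12W'F'.\label{m3}
\end{align}

We prescribe $\nu(x)$ and $R(x)$, independently of $\epsilon$, and set $F=f_R(R)$.
We then treat Eq.~(\ref{Weq}) as a linear equation for $W$, as is done for
scalar-flat wormholes in Ref.~\cite{BK}. Near $x=0$ the function $\nu$ will be
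constant. If the right-hand side is written as $H(\sinh x)$, the solution that is
smooth there is
\[
W=\tfrac12\int_0^1u^{Q/2-1}H(u\sinh x)\,du ,
\]
and it extends to all $x$. By linearity $W=W_0+r^2w$, where
\begin{equation}
2\tau W_0'+QW_0=1,\qquad 2\tau(w'+2mw)+Qw=-\tfrac12R .
\label{split}
\end{equation}
Correspondingly,
\begin{equation}
(\rho,p_r,p_t)=\frac{W_0}{r^2}\,\Theta+T_1 .
\label{dec}
\end{equation}
Here $W_0\Theta$ denotes the right-hand sides of Eqs.~(\ref{m1})--(\ref{m3}) with
$W=W_0$, and $T_1$ contains the terms in $w$ and $U$. None of $W_0$, $w$, $\Theta$,
$T_1$ depends on $\epsilon$. We first arrange that $\Theta$ is strictly admissible at
every $x$.

\subsubsection{The throat}

For constant $\nu$ we have $W_0=1/Q$, and the components of $\Theta$ are
\begin{align}
\Theta_\rho&=(4\tau\nu+2\nu^2)F-(2\tau-\nu)F'-F'',\nonumber\\
\Theta_r&=(4\tau\nu-6\nu^2-4S)F+4\tau F',\label{Theta}\\
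\Theta_t&=(4\nu^2+2S)F+2\nu F'+F''.\nonumber
\end{align}
The choice $F=\delta\,e^{-\nu x}\tanh x$, with $\delta>0$, gives exactly
\begin{equation}
\Theta=3\nu\delta\,e^{-\nu x}\left(1+\tau^2,\;-2\nu\tau,\;\nu\tau\right).
\label{neck}
\end{equation}
For $0<\nu<1$ this satisfies all four energy conditions strictly, while $F$ changes
sign. At $\nu=0$ the pair $(W_0,F)$ describes the vacuum Brans--Dicke wormhole with
$\omega=0$ discussed in Ref.~\cite{BSS}.

We use this $F$, with $\nu=1/2$, on an interval $|x|\le X$. For small $\delta$ it
defines a smooth $R(x)$ near $R_*$, because $f_{RR}(R_*)>0$. The radius $r$ has its
minimum at $\tau=1/4$.

\subsubsection{Continuation away from the throat}

For $|x|\ge X$ let $\sigma={\rm sign}\,x={\rm sign}\,F$ and $j=-F'/(\nu F)$. Fix a
small $\eta>0$, and take $X$ so large that $S(X)\le\eta/2$. The profiles below obey
\begin{equation}
0<\nu\le\tfrac34,\qquad |\nu'|\le\eta\nu,\qquad |j|\le2,\qquad j'=O(\eta).
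\label{slow}
\end{equation}
Since $S$ decays faster than $\nu$, we have $S\le\eta\nu$. The function
$\psi=QW_0-1=-2\tau W_0'$ vanishes for $|x|\le X$ and obeys
\[
\psi'=6\nu\nu'W_0-\frac{Q}{2\tau}\,\psi .
\]
It is damped at a rate of at least $2$ as $|x|$ grows. Also $1/6\le W_0\le1/4$, by
Eq.~(\ref{split}) and $4\le Q<6$. Hence $W_0'=O(\eta\nu)$. It follows that
Eq.~(\ref{Theta}) remains valid up to errors $O(\eta\nu|F|)$, and that
$\Theta=\nu|F|\,[\Theta_\sigma+O(\eta)]$, where
\begin{equation}
\Theta_\sigma=\Big((2+j)\,[2+\sigma\nu(1-j)],\;\;4(1-j)-6\sigma\nu,\;\;
\sigma\nu\,[3+(1-j)^2]\Big).
\end{equation}
We need four compact ranges of parameters.
\begin{enumerate}
\item[(i)] $\sigma=1$, $\nu=\frac12$, $0\le j\le1$. The first component is at least
$5$, the second lies in $[-3,1]$, and the third lies in $[\frac32,2]$.
\item[(ii)] $\sigma=1$, $j=0$, $\frac12\le\nu\le\frac34$. Here
$\Theta_\sigma=(4+2\nu,\,4-6\nu,\,4\nu)$.
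\item[(iii)] $\sigma=-1$, $j=1$, $0\le\nu\le\frac12$. Here
$\Theta_\sigma=(6,\,6\nu,\,-3\nu)$.
\item[(iv)] $\sigma=-1$, $0\le j\le1$, $0\le\nu\le\frac12$. The components satisfy
$\rho\ge3$, $p_r\ge0$, $p_t\ge-2$ and $p_r+2p_t\ge0$.
\end{enumerate}
Ranges (i)--(iii) satisfy all four energy conditions strictly. Range (iv) satisfies
the NEC, the WEC and the SEC strictly. For small $\eta$, therefore, $\Theta$ is
strictly admissible along any profile that obeys (\ref{slow}) and stays within
$O(\eta)$ of these ranges, provided that (iv) is used only in cases N and W.

\emph{The outer side.} For $x\ge X$ we proceed in three stages.

First, keep $\nu=1/2$ and set $j=(1-2S/\tau)\,\zeta(\eta(|x|-X))$. This continues $F$
smoothly and makes it constant. As $0<F\le\delta$, the function $R$ remains well
defined, and it reaches a constant value in $(R_*,0)$.

Second, move $R$ from this value to $0$, using the profile $\zeta$ stretched over a
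long interval. Since $f_R$ does not vanish on the compact range of $R$ involved, $j$
and $j'$ are as small as we please. The sign of $f_{RR}$ plays no role here.

Third, keep $R=0$ and $F=1$, and raise $\nu$ slowly from $1/2$ to $3/4$, with
$\nu'>0$ in between. We place this stage so far out that $3\nu-2\tau$ changes sign
exactly once, and call the interval it occupies $[x_1,x_2]$.

These stages use ranges (i) and (ii).

\emph{The inner side in cases N and W.} For $x\le-X$ we repeat the first stage, with
$\delta$ small enough that $R$ stays near $R_*$. We then move $R$ slowly to $R_1$
within $I$, as in the second stage. Finally, keeping $R=R_1$, we let $\nu$ decrease
subject to (\ref{slow}), with $\nu\propto e^{\eta x}$ for large negative $x$. Only
range (iv) is used.

\emph{The inner side in case D.} Here $\nu$ starts to decrease in the same way at
$x=-X$, and we keep $F=\delta\tau/\sqrt N$ for all $x<0$. Then $j=1-S/(\nu\tau)$,
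which is within $O(\eta)$ of range (iii). As $x\to-\infty$, $N$ tends to a limit
$N_-\in(0,e^{-X})$. Choose $\delta=|F_1|\sqrt{N_-}$, which is as small as required if
$X$ is large. Then $F$ falls monotonically from $0$ to $F_1$ as $x\to-\infty$. It
defines a smooth $R(x)$, because $f_{RR}>0$ on $[R_1,R_*]$.

In every case, as $x\to-\infty$, we have $\nu\to0$ and $R\to R_1$, all their
derivatives tend to zero, and $N$ tends to a positive constant.

\subsubsection{Junction with the core}

As $x\to-\infty$, the second of Eqs.~(\ref{split}) tends to $-2w'+12w=-R_1/2$, whose
homogeneous solution decays in that direction. Thus $w\to1/(4a^2)$, and likewise
$W_0\to1/4$. The differential equations then show that all derivatives of $w$ and
$W_0$ tend to zero. By Eqs.~(\ref{m1})--(\ref{m3}),
\begin{equation}
T_1\longrightarrow\left(-\frac{3F_1}{a^2}-U,\;\frac{F_1}{a^2}+U,\;
\frac{F_1}{a^2}+U\right),
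\end{equation}
with $U$ evaluated at $R_1$. This is precisely the fluid (\ref{core}).

Hence there is an $x_0<0$, independent of $\epsilon$, such that $w>0$ and $T_1$ is
strictly admissible for $x\le x_0$. There $W>0$, and the sum (\ref{dec}) is strictly
admissible for every $\epsilon$. On the compact interval $[x_0,x_2]$ the first term
of (\ref{dec}) scales as $\epsilon^{-2}$, while $r^2w=O(\epsilon^2)$. So for small
$\epsilon$ we have $W>0$ and strictly admissible matter on all of $x\le x_2$.

Fix an annulus $r_1\le r\le2r_1$ inside one of the chosen hyperbolic balls. On the
inner side of the mouth use $r$ as a coordinate, and rescale $t$ so that
$N(-\infty)=1$. As $\epsilon\to0$, the annulus moves to $x=-\infty$. On it,
\begin{equation}
N\to1,\qquad g^{rr}=m^2(W_0+r^2w)\to1+r^2/a^2,
\end{equation}
with all $r$-derivatives. The limit is the core metric. We interpolate between the
two metrics across the annulus with a fixed cutoff function, and discard the inner
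ball of the core. The tensor $T_{\mu\nu}$ depends continuously on the metric and its
first four derivatives, and the core is strictly admissible. The interpolated metric
is therefore strictly admissible for small $\epsilon$.

\subsubsection{Junction with the Schwarzschild exterior}

On $[x_1,x_2]$ we have $R=0$ and $F=1$, so Eq.~(\ref{field}) is Einstein's equation
with traceless matter. In terms of $s=d\ln N/d\ln r=2\nu/(2\tau-\nu)$, conservation
of $T_{\mu\nu}$ reads
\begin{equation}
r\frac{dp_r}{dr}+(3+s)\,p_r=(1-s)\rho .
\label{tov}
\end{equation}
By range (ii), for small $\epsilon$ the pressure $p_r$ is positive at $x_1$ and
negative at $x_2$. The difference $s-1$ has the sign of $3\nu-2\tau$, so it changes
sign once, from negative to positive. Since $\rho>0$, Eq.~(\ref{tov}) shows that
$p_r$ stays positive up to and including that point. Hence at the first zero $r_e$ of
$p_r$ we have $s>1$ and $dp_r/dr<0$.

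For small $d>0$, replace $p_r$ by the smooth function
\[
P=p_r\,\zeta\big(1+(r-r_e)/d\big),
\]
which vanishes for $r\geq r_e$. On $[r_e-d,r_e]$ we have $P\ge0$ and $P=O(d)$. The
derivative $dP/dr$ is bounded uniformly in $d$, and $-dP/dr\ge c_1P/d$ for some
constant $c_1>0$. Write $g^{rr}=1-b/r$, and continue the solution outward from
$r_e-d$ by
\begin{equation}
\frac{db}{dr}=r^2\rho,\qquad \frac{d\ln N}{d\ln r}=s=\frac{b+r^3P}{2(r-b)},\qquad
\rho=\frac{-r\,dP/dr-(3+s)P}{s-1}.
\end{equation}
The function $b$ changes by $O(d)$ across the layer, so $s-1$ and $r-b$ keep positive
lower bounds. For small $d$ it follows that $\rho\ge P\ge0$. The Bianchi identity
gives $p_t=(\rho-P)/2$. Thus the matter is still traceless, $R=0$, and
Eq.~(\ref{field}) holds. All four energy conditions are satisfied in the layer.

At $r_e$ the matter vanishes with all its derivatives. The metric therefore continues
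smoothly as the Schwarzschild solution with $2M=b(r_e)<r_e$. The mass is positive
because $s>0$.

After all $n$ mouths are attached, the spatial manifold is $\mathcal M$ with $n$
points removed. The metric $h$ is complete, and $N$ lies between two positive
constants. The spacetime is therefore globally hyperbolic and geodesically complete.
It has no horizon, and any two ends are joined by timelike curves in both directions.
This completes the proof of part (b).

\subsection{Specific models}

\subsubsection{Quadratic model: $f=R+\alpha R^2$}

For $\alpha>0$ we have $R_*=-1/(2\alpha)$ and $f_{RR}>0$. Also
$3f-Rf_R=R(2+\alpha R)$ is positive for $R<-2/\alpha$. The model therefore has
wormholes that obey all four energy conditions, and $\mathcal M=S^3$ with $n=2$ gives
the usual topology $\mathbb{R}\times S^2$. One possible core has $R_1=-3/\alpha$, for
which $a^2=2\alpha$, $\rho=3/\alpha$ and $p=2/\alpha$. For $\alpha\le0$ condition (N)
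fails.

\subsubsection{A dark energy model}

The model of Ref.~\cite{Star07} is
$f=R+\lambda R_c[(1+R^2/R_c^2)^{-\ell}-1]$, with positive constants $\lambda$, $\ell$
and $R_c$. For large $\lambda$, $f_R$ is negative on a range of positive $R$, so the
theorem of Ref.~\cite{BS} does not decide the question. However, $f_R>1$ for all
$R<0$. By part (a), the model has no static, asymptotically flat wormhole obeying the
NEC, for any values of its parameters.

\section{Summary and Discussion}\label{sec:disc}

We have characterized the smooth $f(R)$ theories with an Einstein limit in which
matter obeying the NEC, or the WEC, can support a static, asymptotically flat
wormhole. The conditions are (N) and (W), respectively. Under the usual assumption
$f_{RR}>0$, the condition for the DEC is (D). Necessity follows from three integral
identities on the region $F<0$. Sufficiency follows by attaching spherical mouths to
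a hyperbolic core, and it holds for every orientable topology.

In comparison with Ref.~\cite{LO}, the Lagrangian is prescribed, every component of
the energy conditions is controlled on the whole spacetime, and both exteriors are
ordinary Schwarzschild regions. The solutions also show that the far mouth need not
lie in an antigravitating universe, as it does in the solutions discussed in
Refs.~\cite{BS,BSS}. The $f(R)$ counterpart of the no-go theorem of
Ref.~\cite{Butcher} holds in spherical symmetry and fails without it, even on
$\mathbb{R}\times S^2$.

The result has several limits. A region with $F<0$ is always present, and we make no
claim of stability; surfaces on which the effective coupling changes sign are known
to be prone to instabilities \cite{BS}. As in Ref.~\cite{LO}, the source is a
conserved anisotropic stress tensor and is not derived from a matter Lagrangian.
Traversability is meant in the causal sense. The throats, and the tube used for
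non-hyperbolic $\mathcal M$, are much thinner than the curvature radius of the core,
and we have treated them classically. Finally, we have not decided whether (D) alone
suffices for the DEC when $f_{RR}$ fails to be positive on $[R_2,R_*]$.

\end{document}
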